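\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem*{Questionx}{Question}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\mathrm{vol}}

\title[The length of automorphism schemes]{The length of the automorphism scheme\\ of a variety of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
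We prove that the automorphism group scheme of a canonically polarized surface $X$ in positive characteristic has length at most $2^{cK_X^2}$, where $c$ is an explicit absolute constant. In every positive characteristic, this is optimal up to the constant in the exponent. This solves a problem of Tziolas. The main ingredient holds in all dimensions: for a normal, linearly normal projective variety with finitely many linear automorphisms, the length of the connected component of the linear stabilizer and the order of its $p$-groups of linear automorphisms are at most exponential in the degree. As a corollary, the space of global vector fields on a canonically polarized surface has dimension at most linear in $K_X^2$.
\end{abstract}

\maketitle

{\bf Contents}
\begin{itemize}
\item[\S \ref{introduction}] Introduction
\item[\S \ref{generalities}] Generalities
\item[\S \ref{flags}] Subgroup schemes fixing a flag
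\item[\S \ref{connected}] The connected component of the stabilizer
\item[\S \ref{examples}] Examples
\item[\S \ref{proofs}] Proofs of the main theorems
\end{itemize}

\section{Introduction}\label{introduction}

Let $X$ be a variety of general type over an algebraically closed field $k$. If $X$ is smooth and projective, or if it is the canonical model of a surface, then its automorphism scheme $\Aut_X$ is finite over $k$ by \cite{MDLM}. In characteristic $0$, the size of this group is at most linear in the canonical volume. For curves this is the theorem of Hurwitz, for minimal surfaces Xiao \cite{Xiao} proved the bound $42^2K_X^2$, and the general case is due to Hacon, McKernan, and Xu \cite{HMX}.

In characteristic $p>0$, the scheme $\Aut_X$ need not be reduced, even if $X$ is a smooth surface with ample canonical class \cite{Lang,Russell}. The natural measure of its size is then its length
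$$
|\Aut_X| := \dim_k H^0(\Aut_X,\OO) = |\Aut_X^0|\cdot |\Aut_X(k)|,
$$
which is the order of the stabilizer of $X$ in the moduli stack. Using boundedness of moduli, Tziolas showed that this length is bounded for canonically polarized surfaces with fixed Hilbert polynomial. His argument does not produce a bound, and he posed the following problem (\cite[Problem 3.2]{Tziolas1}, see also \cite[Section 3]{Tziolas2}).

\begin{Questionx}[{\bf A}]
Is there an effective bound for the length of $\Aut_X$, or of $\Aut_X^0$, in terms of the numerical invariants of a canonically polarized surface $X$?
\end{Questionx}

A true counterpart of Xiao's theorem should also have the correct order of magnitude.

\begin{Questionx}[{\bf B}]
How fast does the largest possible length grow with $K_X^2$?
\end{Questionx}

The known results concern parts of $\Aut_X$. Schr\"oer and Tziolas \cite{SchroerTziolas} determined the possible structures of the first Frobenius kernel and bounded $h^0(X,T_X)$ by a quadratic polynomial in $K_X^2$. This does not control the higher Frobenius kernels. For the abstract group $\Aut_X(k)$, Ballico \cite{Ballico} and Cai \cite{Cai} bounded subgroups of order prime to $p$, and Szab\'o \cite{Szabo} bounded the whole group in terms of a Sylow $p$-subgroup. Recently, Zhong \cite{Zhong} obtained a polynomial bound for $|\Aut_X(k)|$ when $c_2(X)<0$.

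The purpose of this article is to answer Questions (A) and (B). From now on, $k$ has characteristic $p>0$. A \emph{canonically polarized surface} is a projective surface with at worst rational double points and with ample canonical class.

\begin{Theoremx}[{\bf A}]
Let $X$ be a canonically polarized surface or a smooth minimal surface of general type. Then,
$$
|\Aut_X^0| \leq 2^{112000\,K_X^2} \qquad\text{and}\qquad |\Aut_X| \leq 2^{214000\,K_X^2}.
$$
\end{Theoremx}

The constants do not depend on $p$, and we have made no effort to optimize them. The shape of the bound, however, cannot be improved in any characteristic.

\begin{Theoremx}[{\bf B}]
Let $q\geq 4$ be a power of $p$. There are smooth canonically polarized surfaces $S$ with $K_S^2$ arbitrarily large such that $\alpha_q^r\subseteq \Aut_S^0$ for some $r\geq K_S^2/(4q^6)$.
\end{Theoremx}

The surfaces in Theorem (B) are generalized Raynaud surfaces and are not new. We include the calculation because the answer to Question (B) requires a comparison of $r$ with $K_S^2$.

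\begin{Corollary}\label{growth}
Let $\ell_p(v)$ be the largest length of $\Aut_X$ among all canonically polarized surfaces $X$ over $k$ with $K_X^2\leq v$. Let $q$ be the smallest power of $p$ with $q\geq 4$. Then, for all large $v$,
$$
\frac{v}{10q^6}\;\leq\; \log_2\ell_p(v)\;\leq\; 214000\,v.
$$
\end{Corollary}

Theorem (A) also replaces the quadratic bound of \cite{SchroerTziolas} by a linear one.

\begin{Corollary}\label{vectorfields}
If $X$ is as in Theorem (A), then $h^0(X,T_X)\leq 112000\,K_X^2/\log_2p$.
\end{Corollary}

We deduce Theorem (A) from a statement about projective varieties of arbitrary dimension. For $n\geq 1$, set
$$
\gamma_n=\frac{3^{n+1}-1}{2},\qquad c_n=(n+2)(2n+3)(\gamma_n+n+1),\qquad b_n=c_n\Bigl(1+\frac{3n(n+1)}{2}\Bigr).
$$
Thus, $c_2=448$ and $b_2=4480$.

\begin{Theoremx}[{\bf C}]
Let $X\subseteq\PP^N$ be a variety of dimension $n\geq 1$ and degree $d$ that is not contained in a hyperplane, and let $G_X\subseteq\PGL_{N+1}$ be its scheme-theoretic stabilizer. Assume that the normalization of $X$ has only finitely many automorphisms that preserve the class of $\OO(1)$. Then, the following hold:
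\begin{enumerate}[(i)]
\item $|G_X^0|\leq 2^{b_nd}$.
\item Every $p$-subgroup of $G_X(k)$ has order at most $2^{c_nd}$.
\end{enumerate}
\end{Theoremx}

If $X$ is normal and linearly normal, the assumption just says that $G_X(k)$ is finite. It also holds for every birational model of a smooth variety of general type.

\begin{Theoremx}[{\bf D}]
Let $X$ be a smooth projective variety of general type and of dimension $n$, and assume that $|mK_X|$ defines a birational map. Then,
$$
|\Aut_X^0|\leq 2^{b_nm^n\vol(K_X)}.
$$
For every $n\geq 2$ and every $p$, this is optimal for $m=5$ up to the constant in the exponent.
\end{Theoremx}

Let us describe the idea of the proof. A linear automorphism is determined by the images of a few coordinate functions that generate $k(X)$, and these images satisfy the same relations as the functions themselves. There are $O(d)$ unknown coefficients and the relations have degree about $d$, so B\'ezout's theorem leads to a bound of the shape $\exp(O(d\log d))$. To remove the logarithm, we first consider subgroup schemes that fix a complete flag. For these, the $j$-th coordinate moves in a space of dimension only $j+1$. We show that there are enough relations whose degree in this coordinate is polynomial in $d/j$. So a coordinate that has a lot of room to move occurs with small degree, and the multihomogeneous B\'ezout number is $\exp(O(d))$.

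A general infinitesimal group scheme need not fix a flag. To treat it, we bound its height and then pass to the stabilizer of a point of the flag bundle of $X$. The use of point stabilizers is familiar from the polynomial bounds for abstract groups in \cite{Corti,Szabo}.

\begin{Remark}
The exponential growth in Theorem (B) comes entirely from $\Aut_S^0$. Our results do not decide whether the order of the abstract group $\Aut_X(k)$ is polynomially bounded, as asked in \cite{Zhong}.
\end{Remark}

The article is organized as follows. Section \ref{generalities} collects the facts that we need about finite group schemes, linear stabilizers, and B\'ezout's theorem. In Section \ref{flags}, we bound subgroup schemes that fix a flag, and in Section \ref{connected}, we reduce the study of $G_X^0$ to this case. Section \ref{examples} contains the examples. The results stated above are deduced in Section \ref{proofs}.

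\section{Generalities}\label{generalities}

\subsection{Finite group schemes}
Let $G$ be a finite connected group scheme over $k$, and let $\mm_G$ be the maximal ideal of $\OO(G)$. We write $F\colon G\to G^{(p)}$ for the relative Frobenius, $G[F]$ for its kernel, and $F(G)$ for its image. The \emph{height} of $G$ is the least $h$ such that $F^h$ kills $G$. Equivalently, it is the least $h$ such that $f^{p^h}=0$ for all $f\in\mm_G$. A group scheme of height $h$ has length at least $p^h$. Since $k$ is perfect, every subgroup scheme of $G^{(p)}$ has the form $H^{(p)}$ for a subgroup scheme $H\subseteq G$.

The following facts are standard. For (ii) and (iii), see \cite[Exp.\ XVII, 4.6.1 and 7.1.1]{SGA3}.

\begin{Lemma}\label{facts}
Let $G$ be a finite connected group scheme over $k$. Then, the following hold:
\begin{enumerate}[(i)]
\item $|G[F]|=p^r$, where $r=\dim\mm_G/\mm_G^2$.
\item $G$ is unipotent if and only if it does not contain $\mu_p$.
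\item If $G$ is an extension of a diagonalizable group scheme by a diagonalizable group scheme, then $G$ is diagonalizable.
\item If $G$ is unipotent or diagonalizable, then every finite-dimensional representation of $G$ has a stable complete flag.
\end{enumerate}
\end{Lemma}

\subsection{Linear stabilizers}\label{setup}
In Sections \ref{flags} and \ref{connected}, the variety $X\subseteq\PP^N$ satisfies the assumptions of Theorem (C). We denote its normalization by $X^\nu$ and put $V=H^0(\PP^N,\OO(1))$. Since $X$ is irreducible and spans $\PP^N$, the group $G_X(k)$ acts faithfully on $X^\nu$. Hence, $G_X$ is a finite group scheme. We say that a subgroup scheme of $G_X$ \emph{fixes a flag} if it preserves a complete flag in $V$.

We will use three classical facts on degrees. A variety of dimension $\kappa$ that spans $\PP^j$ has degree at least $j-\kappa+1$. The image of a variety under a linear projection has at most the degree of the variety. A proper subvariety of degree at most $d$ of a projective space lies in a hypersurface of degree at most $d$.

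\subsection{A multihomogeneous B\'ezout inequality}

\begin{Lemma}\label{bezout}
Let $\mathcal{S}\subseteq\prod_{j\in J}\mathbb{A}^{r_j}$ be a closed subscheme defined by polynomials of degree at most $\delta_j\geq 1$ in the $j$-th block of variables. Let $\lambda_j>0$ be real numbers with $\sum\lambda_j\leq 1$. Then, every finite open subscheme $\mathcal{S}'\subseteq\mathcal{S}$ has length at most $\prod_j(\delta_j/\lambda_j)^{r_j}$.
\end{Lemma}

\begin{proof}
Let $r=\sum r_j$. At each point of $\mathcal{S}'$, any $r$ general linear combinations of the equations form a system of parameters. Replacing the equations by these combinations does not decrease the lengths at these points, and the lengths then agree with the intersection multiplicities \cite[Proposition 7.1]{Fulton}.

Regard the $r$ equations as sections of the line bundle $\OO((\delta_j)_j)$ on $\prod\PP^{r_j}$. This bundle is globally generated, so all other contributions to the intersection number are non-negative \cite[Theorem 12.2]{Fulton}. Therefore, the length of $\mathcal{S}'$ is at most
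$$
\frac{r!}{\prod r_j!}\prod\delta_j^{r_j}.
$$
Finally, $\frac{r!}{\prod r_j!}\prod\lambda_j^{r_j}\leq(\sum\lambda_j)^r\leq 1$ by the multinomial theorem.
\end{proof}

\section{Subgroup schemes fixing a flag}\label{flags}

The goal of this section is the following result.

\begin{Theorem}\label{flagbound}
If $H\subseteq G_X$ fixes a flag, then $|H|\leq 2^{c_nd}$.
\end{Theorem}

We fix such an $H$, which need not be connected or reduced. Choose a basis $s_0,\dots,s_N$ of $V$ such that $H$ preserves each of the subspaces $\langle s_0,\dots,s_j\rangle$. Inside the function field $L=k(X)$, put
$$
u_j=s_j/s_0,\qquad W_j=\langle 1,u_1,\dots,u_j\rangle_k,\qquad L_j=k(u_1,\dots,u_j),\qquad W=W_N.
$$
Thus, $L_0=k$ and $L_N=L$. We write $W^m$ for the $k$-span of all products of $m$ elements of $W$. These spaces increase with $m$.

\subsection{The tower of fields}
For $1\leq j\leq N+1$, let $Z_j\subseteq\PP^N_{L_{j-1}}$ be the generic fiber of the projection of $X$ given by $(s_0:\dots:s_{j-1})$, and let $e_j$ be its degree over $L_{j-1}$. The scheme $Z_j$ is integral with function field $L$, but it need not be geometrically integral. Its Hilbert function is
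$$
h_j(m)=\dim_{L_{j-1}}(L_{j-1}W^m)=e_j\frac{m^\nu}{\nu!}+\text{terms of lower order},\qquad \nu=\dim Z_j,
$$
for $m\gg 0$. In particular, $e_1=d$ and $e_{N+1}=1$.

\begin{Lemma}\label{degrees}
The numbers $e_j$ have the following properties:
\begin{enumerate}[(i)]
\item If $u_j$ is algebraic of degree $a_j$ over $L_{j-1}$, then $e_j=a_je_{j+1}$.
\item If $u_j$ is transcendental over $L_{j-1}$, then $e_j\geq e_{j+1}$.
\item $(j-n)e_j\leq d$ for all $1\leq j\leq N+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the situation of (i), we have $L_{j-1}W^m\subseteq L_jW^m\subseteq L_{j-1}W^{m+a_j-1}$. Hence, $h_j(m)\leq a_jh_{j+1}(m)\leq h_j(m+a_j-1)$, and Claim (i) follows.

For Claim (ii), consider the surjection $L_{j-1}W^m\otimes_{L_{j-1}}L_j\to L_jW^m$ given by multiplication. It kills the image of $L_{j-1}W^{m-1}\otimes_{L_{j-1}}L_j$ under multiplication by $u_j\otimes 1-1\otimes u_j$. The latter map is injective, because $L\otimes_{L_{j-1}}L_j$ is a localization of a polynomial ring over $L$. Thus, $h_{j+1}(m)\leq h_j(m)-h_j(m-1)$. Since $\dim Z_{j+1}=\dim Z_j-1$, the claim follows by comparing leading coefficients.

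For Claim (iii), let $Y\subseteq\PP^{j-1}$ be the closure of the image of $X$, and let $\kappa=\dim Y$. On the graph of the projection, let $\Theta$ and $\Theta'$ be the hyperplane classes pulled back from $X$ and $Y$. Both are nef, and $\Theta-\Theta'$ is represented by an effective Cartier divisor. Therefore,
$$
d=\Theta^n\geq(\Theta')^\kappa\,\Theta^{n-\kappa}=\deg(Y)\,e_j\geq(j-\kappa)\,e_j.\qedhere
$$
\end{proof}

We now single out the coordinates that matter. Let $T$ be the set of indices $1\leq j\leq N$ such that $u_j$ is transcendental over $L_{j-1}$. Let $A$ be the set of indices such that $u_j$ is algebraic of degree $a_j\geq 2$ over $L_{j-1}$. Then, $T$ has $n$ elements, and each $L_i$ is generated by the $u_j$ with $j\in T\cup A$ and $j\leq i$.

We add $n$ auxiliary coordinates indexed by $B=\{N+1,\dots,N+n\}$. Choose $u_j\in W$ for $j\in B$ such that $s_0$ and the linear forms $s_0u_j$ with $j\in B$ have no common zero on $X$. For $j\in B$, we set $W_j=W$, $L_j=L$, and $a_j=e_j=1$. Finally, put
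$$
J=T\cup A\cup B\qquad\text{and}\qquad r_j=\dim W_j.
$$

\begin{Lemma}\label{sums}
We have $r_j\leq(n+2)d/e_j$ for all $j\in J$. Moreover,
$$
\sum_{j\in J}\frac{1}{e_j}\leq 2n+1\qquad\text{and}\qquad\sum_{j\in J}\frac{\log_2(2e_j)}{e_j}\leq 2n+3.
$$
\end{Lemma}

\begin{proof}
By Lemma \ref{degrees}, the $e_j$ are non-increasing, so $e_j\leq d$. For $j\leq N$, we get $r_j=j+1\leq d/e_j+n+1\leq(n+2)d/e_j$. For $j\in B$, we have $r_j=N+1\leq d+n$.

Each of the $2n$ indices in $T\cup B$ contributes at most $1$ to either sum. If $j$ is the $l$-th largest element of $A$, then $e_j\geq 2^l$ by Lemma \ref{degrees} (i). The function $\log_2(2e)/e$ is decreasing for $e\geq 2$. Hence, the contributions of $A$ are at most $\sum_{l\geq 1}2^{-l}=1$ and $\sum_{l\geq 1}(l+1)2^{-l}=3$, respectively.
\end{proof}

\subsection{Relations of small degree}
The next lemma is a version of Siegel's lemma over the field $L_{j-1}(u_j)$. What matters is that the bound involves $e_j$ and not $d$.

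\begin{Lemma}\label{siegel}
Let $j\in T$, and let $f_1,\dots,f_M\in W^m$ be linearly dependent over $L_j$. Then, they satisfy a non-trivial linear relation whose coefficients are polynomials in $u_j$ over $L_{j-1}$ of degree at most $(M-1)me_j$.
\end{Lemma}

\begin{proof}
Write $\Lambda=L_{j-1}$, $x=u_j$, and $e=e_j$. Let $Z$ be the normalization of $Z_j$. It is a normal projective $\Lambda$-variety of dimension $\nu\geq 1$. Let $\Theta$ be the ample divisor $\{s_0=0\}$ on $Z$, and define the degree of a Weil divisor by intersecting it with $\Theta^{\nu-1}$. Then, $\deg\Theta=e$.

Let $P$ be the polar divisor of $x$. We have $P\leq\Theta$, and $\deg P\geq 1$ because $x$ is transcendental over $\Lambda$. Choose $\lambda\in k$ such that the zero divisor $P_\lambda$ of $x-\lambda$ has no component in common with $\Theta$. Let $\OO\subseteq L$ be the semi-local ring of $Z$ at the generic points of $P_\lambda$.

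Set $D=(M-1)me+1$, and let $E\subseteq\OO$ be the $\Lambda$-span of the elements $x^cf_l$ with $0\leq c<D$ and $1\leq l\leq M$. We have to show that $\dim_\Lambda E<MD$. Filter $E$ by the subspaces $E_c=E\cap(x-\lambda)^c\OO$. If $0\neq g\in E_c$, then
$$
\mathrm{div}(g)+m\Theta+(D-1)P\geq cP_\lambda.
$$
Taking degrees and using $\deg P_\lambda=\deg P\geq 1$, we find $c\leq me+D-1$. So the filtration has at most $me+D$ non-zero quotients.

Elements $g_i\in E_c$ that are $\Lambda$-linearly independent modulo $E_{c+1}$ are linearly independent over $\Lambda(x)$. Indeed, a non-trivial relation can be written as $\sum R_i(x)g_i=0$ with polynomials $R_i$ that do not all vanish at $\lambda$, and then $\sum R_i(\lambda)g_i\in E_{c+1}$. Since $E$ lies in a $\Lambda(x)$-vector space of dimension at most $M-1$, each quotient has dimension at most $M-1$. Hence, $\dim_\Lambda E\leq(M-1)(me+D)<MD$.
\end{proof}

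\begin{Proposition}\label{relations}
For every $i\in A\cup B$, there is a polynomial $Q_i$ over $k$ in the variable $U_i$ and the variables $U_j$ with $j\in T\cup A$ and $j<i$, such that the following hold:
\begin{enumerate}[(i)]
\item Substituting $u_j$ for $U_j$ for all $j<i$ yields a non-zero polynomial in $L_{i-1}[U_i]$ that vanishes at $u_i$.
\item For every $j$, the degree of $Q_i$ in $U_j$ is at most $(2e_j)^{\gamma_n}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We start with the family $1,u_i,\dots,u_i^{a_i}$, which is linearly dependent over $L_{i-1}$ and has $a_i+1\leq 2e_i$ members. Then, we run through the indices $j\in T\cup A$ with $j<i$ in decreasing order.

When we reach $j$, we will have a family $f_1,\dots,f_M$ that is linearly dependent over $L_j$. It is indexed by all monomials in the variables treated so far whose exponents lie in a certain box. The total degree of these monomials is at most $M-1$, so $f_l\in W^{M-1}$. We will also have $M\leq(2e_{j+1})^\gamma$ for some $\gamma\geq 1$. We replace the family by the family of all $u_j^cf_l$ with $0\leq c\leq D_j$, where $D_j$ is chosen as follows.
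\begin{enumerate}[(1)]
\item If $j\in A$, let $D_j=a_j-1$. The new family is linearly dependent over $L_{j-1}$, because $1,u_j,\dots,u_j^{a_j-1}$ is a basis of $L_j$ over $L_{j-1}$. By Lemma \ref{degrees} (i), its size is $Ma_j\leq(2e_j)^\gamma$.
\item If $j\in T$, let $D_j=(M-1)^2e_j$. The new family is linearly dependent over $L_{j-1}$ by Lemma \ref{siegel}. By Lemma \ref{degrees} (ii), its size is at most $M^3e_j\leq(2e_j)^{3\gamma+1}$.
\end{enumerate}
The remaining indices change neither the field nor the number $e_j$, so the process can be continued. The exponent $\gamma$ starts at $1$ and is replaced by $3\gamma+1$ at most $n$ times. Thus, it never exceeds $\gamma_n$, and $D_j\leq(2e_j)^{\gamma_n}$.

The final family is linearly dependent over $L_0=k$. Let $Q_i$ be a non-trivial relation. It satisfies (ii). In both cases above, $1,u_j,\dots,u_j^{D_j}$ are linearly independent over $L_{j-1}$. So collecting terms turns a non-trivial relation for the new family into a non-trivial relation for the previous one. Going back through all steps, we obtain (i).
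\end{proof}

\subsection{The scheme of solutions}
Let $\mathcal{S}$ be the closed subscheme of the affine space $\prod_{j\in J}W_j$ whose points with values in a $k$-algebra $R$ are
$$
\mathcal{S}(R)=\Bigl\{(w_j)\in\prod_{j\in J}W_j\otimes R \Bigm| Q_i(w)=0\text{ in }L\otimes R\text{ for all }i\in A\cup B\Bigr\}.
$$
Expanding these conditions in a $k$-basis of $L$, we see that $\mathcal{S}$ is defined by polynomials of degree at most $(2e_j)^{\gamma_n}$ in the $j$-th block of variables.

Every $h\in H(R)$ has a unique lift to $\mathrm{GL}(V)(R)$ that fixes $s_0$. This lift acts on $k[u_1,\dots,u_N]\otimes R$ by an $R$-algebra automorphism and preserves every $W_j\otimes R$. Hence, $h\mapsto(hu_j)_{j\in J}$ defines a morphism $\iota\colon H\to\mathcal{S}$.

\begin{Proposition}\label{isolated}
The morphism $\iota$ is a closed immersion, and it factors through a finite open subscheme of $\mathcal{S}$.
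\end{Proposition}

\begin{proof}
Each $u_l$ can be written as $f/g$, where $f$ and $g\neq 0$ are polynomials in the $u_j$ with $j\in T\cup A$. Then, $h(u_l)h(g)=h(f)$, and $h(g)$ is not a zero divisor in $k[u_1,\dots,u_N]\otimes R$. So $\iota(h)$ determines all $h(u_l)$, and hence $h$. Thus, $\iota$ is a monomorphism. Since $H$ is finite, it is a closed immersion.

For $i\in A\cup B$, let $P_i$ be the minimal polynomial of $u_i$ over $L_{i-1}$. The polynomial in Proposition \ref{relations} (i) is the product of a power of $P_i$ and a polynomial that does not vanish at $u_i$. Clearing denominators, we see that this second factor is, up to an element of $L_{i-1}^\times$, the specialization of a polynomial $R_i$ over $k$ in the same variables as $Q_i$. Consider the following conditions on $w\in\mathcal{S}(k)$:
\begin{enumerate}[(a)]
\item The $w_j$ with $j\in T$ are algebraically independent over $k$.
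\item $R_i(w)\neq 0$ for all $i\in A\cup B$.
\item The linear forms $s_0$ and $s_0w_j$ with $j\in B$ have no common zero on $X$.
\end{enumerate}
Conditions (b) and (c) are open. By the facts recalled in Section \ref{setup}, algebraically dependent $w_j$ with $j\in T$ satisfy a relation of degree at most $d$. So (a) says that the monomials of degree at most $d$ in these elements are linearly independent, and this is an open condition as well. Let $\mathcal{S}'\subseteq\mathcal{S}$ be the open subscheme defined by (a), (b), and (c). It contains $\iota(H(k))$, hence $\iota$ factors through it. It remains to show that $\mathcal{S}'(k)$ is finite.

Let $w\in\mathcal{S}'(k)$. We construct a $k$-embedding $\sigma\colon L\to L$ with $\sigma(u_j)=w_j$ for all $j\in J$, by induction along the tower. Suppose that $\sigma$ has been defined on $L_{i-1}$. If $i\in T$, then $w_i$ is transcendental over $\sigma(L_{i-1})$ by (a), so $\sigma$ extends to $L_i$. If $i\in A\cup B$, then $Q_i(w)=0$ and (b) show that $w_i$ is a root of $\sigma(P_i)$. For $i\in A$, this means that $\sigma$ extends to $L_i$ with $\sigma(u_i)=w_i$. For $i\in B$, it means that $\sigma(u_i)=w_i$ holds already.

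By (c) and the choice of the auxiliary coordinates, both
$$
\pi=(1:u_{N+1}:\dots:u_{N+n})\qquad\text{and}\qquad\pi'=(1:w_{N+1}:\dots:w_{N+n})
$$
are finite morphisms $X^\nu\to\PP^n$ of degree $d$ that pull back $\OO(1)$ to $\OO(1)$. The embedding $\sigma$ carries $\pi^*k(\PP^n)$ onto $\pi'^*k(\PP^n)$. Comparing degrees, we get $d=[L:\sigma(L)]\cdot d$, so $\sigma$ is bijective. Via either morphism, $X^\nu$ is the normalization of $\PP^n$ in $L$. Therefore, $\sigma$ is induced by an automorphism $\varphi$ of $X^\nu$ with $\pi\circ\varphi=\pi'$. In particular, $\varphi^*\OO(1)\cong\OO(1)$. By assumption, there are only finitely many such $\varphi$, and $\varphi$ determines $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flagbound}]
By Proposition \ref{isolated} and Lemma \ref{sums}, we can apply Lemma \ref{bezout} with
$$
\delta_j=(2e_j)^{\gamma_n}\qquad\text{and}\qquad\lambda_j=\frac{1}{(2n+1)e_j}.
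$$
Since $(2n+1)e_j\leq(2e_j)^{n+1}$, we have $\delta_j/\lambda_j\leq(2e_j)^{\gamma_n+n+1}$. Using Lemma \ref{sums} once more, we obtain
$$
\log_2|H|\leq(\gamma_n+n+1)\sum_{j\in J}r_j\log_2(2e_j)\leq(\gamma_n+n+1)(n+2)d\sum_{j\in J}\frac{\log_2(2e_j)}{e_j}\leq c_nd.\qedhere
$$
\end{proof}

\section{The connected component of the stabilizer}\label{connected}

The group scheme $G_X^0$ need not fix a flag. In this section, we show that it has a subgroup scheme of small index that does. The first step is to see that the height of an infinitesimal group scheme is detected by its diagonalizable and unipotent subgroup schemes.

\subsection{Diagonalizable and unipotent subgroup schemes}

\begin{Lemma}\label{lifting}
Let $G$ be a finite connected group scheme and let $b\geq 1$. If $F(G)$ contains $\mu_{p^b}$, then $G$ contains $\mu_{p^{b+1}}$.
\end{Lemma}

\begin{proof}
Write the given subgroup scheme of $F(G)\subseteq G^{(p)}$ as $D^{(p)}$ with $\mu_{p^b}\cong D\subseteq G$. The subgroup scheme $F^{-1}(D^{(p)})$ contains $D$ and has Frobenius image $D^{(p)}$. We replace $G$ by a minimal subgroup scheme with these two properties. Let $I\subseteq\OO(G)$ be the ideal of $D$, and let $r=\dim\mm_G/\mm_G^2$. Since $F(G)=D^{(p)}$, we have $f^p=0$ for all $f\in I$. Moreover, $|G|=p^{r+b}$ by Lemma \ref{facts} (i).

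We claim that every diagonalizable subgroup scheme $D'\subseteq G$ that centralizes $D$ is central in $G$. Conjugation by $D'$ defines a grading of $\OO(G)$ for which $I$ is homogeneous and $\OO(D)$ has weight $0$. Choose $y\in\mm_G$ of weight $0$ that maps to a generator of $\mm_D$. Choose homogeneous $x_2,\dots,x_r\in I$ such that $y,x_2,\dots,x_r$ is a basis of $\mm_G/\mm_G^2$. Since $y^{p^b}\in I$, we get a surjection
$$
k[y,x_2,\dots,x_r]/(y^{p^{b+1}},x_2^p,\dots,x_r^p)\to\OO(G).
$$
It is an isomorphism, because both sides have dimension $p^{r+b}$. The centralizer $Z$ of $D'$ is therefore cut out by those $x_i$ that have non-zero weight. In particular, $y^{p^b}\neq 0$ on $Z$, so $F(Z)$ has height at least $b$. As $F(Z)\subseteq D^{(p)}\cong\mu_{p^b}$, we get $F(Z)=D^{(p)}$. Since $D\subseteq Z$, minimality gives $Z=G$. This proves the claim.

Applying the claim to $D'=D$, we see that $D$ is central. Applying it again, we see that all diagonalizable subgroup schemes of $G$ are central. Thus, there is a largest one, say $M$. By Lemma \ref{facts} (iii), the quotient $G/M$ does not contain $\mu_p$, so it is unipotent by Lemma \ref{facts} (ii). The group scheme $D^{(p)}/F(M)$ is diagonalizable and a quotient of $G/M$, hence trivial. So $M$ has height $b+1$ and therefore contains $\mu_{p^{b+1}}$.
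\end{proof}

\begin{Corollary}\label{detect}
Let $G$ be a finite connected group scheme of height $h$. Then, $G$ contains some $\mu_{p^a}$ and a unipotent subgroup scheme $U$ such that $p^h\leq p^a|U|$.
\end{Corollary}

\begin{proof}
Let $a\geq 0$ be maximal with $\mu_{p^a}\subseteq G$. If $F^a(G)$ contained $\mu_p$, then $a$ applications of Lemma \ref{lifting} would produce $\mu_{p^{a+1}}\subseteq G$. Hence, $F^a(G)$ is unipotent by Lemma \ref{facts} (ii). Write $F^a(G)=U^{(p^a)}$ with $U\subseteq G$. Then, $U$ is unipotent of height $h-a$, so $|U|\geq p^{h-a}$.
\end{proof}

\subsection{Bounding the height and the length}

\begin{Proposition}\label{height}
The height $h$ of $G_X^0$ satisfies $p^h\leq 2^{3c_nd}$.
\end{Proposition}

\begin{proof}
Let $\widetilde{G}$ be the identity component of the preimage of $G_X^0$ in $\SL(V)$. It is finite, and it surjects onto $G_X^0$ with kernel contained in $\mu_{N+1}$. In particular, its height is at least $h$. Let $\mu_{p^a}$ and $U$ be subgroup schemes of $\widetilde{G}$ as in Corollary \ref{detect}. Their images in $G_X$ fix a flag by Lemma \ref{facts} (iv), and $U$ meets $\mu_{N+1}$ trivially. Thus, Theorem \ref{flagbound} yields
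$$
p^h\leq p^a|U|\leq(N+1)\,2^{2c_nd}.
$$
Finally, $N+1\leq d+n\leq 2^{nd}\leq 2^{c_nd}$.
\end{proof}

\begin{Proposition}\label{index}
If $G_X^0$ has height $h$, then it contains a subgroup scheme $H$ that fixes a flag and satisfies $|G_X^0|\leq p^{hn(n+1)/2}\,|H|$.
\end{Proposition}

\begin{proof}
The group scheme $G=G_X^0$ acts on the smooth locus of $X$. Hence, it acts on the bundle $\mathrm{Fl}$ of complete flags in the cotangent spaces of this locus, which is smooth of dimension $n(n+1)/2$. Let $z\in\mathrm{Fl}(k)$ be a point lying over $x\in X$, and let $H\subseteq G$ be its stabilizer. The orbit $G/H$ is a closed subscheme of $\mathrm{Fl}$ supported at $z$. The $p^h$-th powers of local coordinates at $z$ vanish on it, because $G$ has height $h$. Thus, its length is at most $p^{hn(n+1)/2}$.

Let $\widetilde{H}$ be the preimage of $H$ in $\mathrm{GL}(V)$. It acts on the pair $(X,\OO_X(1))$, fixes $x$, and preserves a complete flag in $\mm_x/\mm_x^2$. So all composition factors of the representations
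$$
\mm_x^i\OO_X(1)/\mm_x^{i+1}\OO_X(1)\cong\mathrm{Sym}^i(\mm_x/\mm_x^2)\otimes\OO_X(1)|_x
$$
are one-dimensional. For $i\gg 0$, the space $V$ embeds equivariantly into $\OO_X(1)/\mm_x^i\OO_X(1)$. Therefore, the composition factors of $V$ are one-dimensional too, and $H$ fixes a flag.
\end{proof}

\section{Examples}\label{examples}

In this section, we construct the surfaces of Theorem (B). The construction is a variant of the one of Raynaud \cite{Raynaud}, which was used to produce vector fields in \cite{Lang,Russell}. The base curves and the use of higher powers of Frobenius can be found in \cite{Mukai,GuZhangZhang}. Throughout, $q\geq 4$ is a power of $p$ and $l\geq 1$ is an integer. We set
$$
M=q(q-1)l\qquad\text{and}\qquad a=l(M-3).
$$

\begin{Example}[\emph{The base curve}]\label{curve}
Let $C$ be the projective closure of the plane curve
$$
y^M-y=x^{M-1}.
$$
It is smooth, so its genus $g$ satisfies $2g-2=M(M-3)=q(q-1)a$. It has a single point $\infty$ at infinity, where $x$ and $y$ have poles of order $M$ and $M-1$. The function $x$ is \'etale on $C_1=C\setminus\{\infty\}$.

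Choose a formal parameter $z$ at $\infty$ with $y=z^{1-M}$. Then,
$$
x^{M-1}=z^{-M(M-1)}\bigl(1-z^{(M-1)^2}\bigr).
$$
So $x$ differs from a constant multiple of $z^{-M}$ by a series of order exactly $(M-1)^2-M=q(q-1)a+1$. Since $q$ divides $M$, there is therefore a function $w\in k(C)$ such that $x-w^q$ has this order at $\infty$. Let $\tau\in k(C)$ be a local parameter at $\infty$. Then,
$$
t=(x-w^q)/\tau^{q(q-1)a}
$$
is a local parameter, too. Let $C_2$ be an open neighborhood of $\infty$ on which $t$ is regular and \'etale, and such that $w$ and $\tau^{\pm 1}$ are regular on $C_1\cap C_2$.
\end{Example}

\begin{Example}[\emph{The surface}]\label{surface}
Consider the two surfaces
$$
\{\xi^q+x\zeta^q=\eta^{q-1}\zeta\}\subseteq C_1\times\PP^2\qquad\text{and}\qquad\{\xi'^q+t\zeta^q=\eta'^{q-1}\zeta\}\subseteq C_2\times\PP^2.
$$
Over $C_1\cap C_2$, we identify them by means of
$$
\xi+w\zeta=\tau^{(q-1)a}\xi',\qquad\eta=\tau^{qa}\eta'.
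$$
The result is a surface $S$ in a $\PP^2$-bundle over $C$, and all fibers of $S\to C$ are integral. The surface $S$ is smooth on $\{\zeta\neq 0\}$, because $x$ and $t$ are \'etale. The locus $\zeta=0$ is a section $\Sigma$, along which $S\to C$ is smooth.
\end{Example}

\begin{Lemma}\label{canonical}
The canonical class of $S$ is ample and $K_S^2=(q-3)(q+2)M(M-3)$.
\end{Lemma}

\begin{proof}
In the chart $\zeta=1$ over $C_1$, the functions $\xi$ and $\eta$ are \'etale coordinates and $dx=-\eta^{q-2}d\eta$. Hence, the form
$$
\omega=\eta^{2-q}\,dx\wedge d\xi=d\xi\wedge d\eta
$$
has neither zeros nor poles there. Near $\Sigma$, put $\xi_1=\xi/\eta$ and $\zeta_1=\zeta/\eta$, so that $\zeta_1=\xi_1^q+x\zeta_1^q$. Then, $\omega=\zeta_1^{q-3}\,dx\wedge d\xi_1$, which vanishes to order $q(q-3)$ along $\Sigma$.

Over $C_2$, we have $dx=\tau^{q(q-1)a}dt$, and substitution gives
$$
\omega=\tau^{(2q-1)a}\,\eta'^{2-q}\,dt\wedge d\xi'.
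$$
Thus, if $\Phi$ is the fiber over $\infty$, then
$$
K_S=q(q-3)\Sigma+(2q-1)a\Phi.
$$
The adjunction formula for $\Sigma$ reads $(q^2-3q+1)\Sigma^2+(2q-1)a=q(q-1)a$, so $\Sigma^2=a>0$. It follows that $K_S^2=q(q-1)(q-3)(q+2)a$, which is the stated value. Both $\Sigma$ and $\Phi$ are nef, and every curve has positive intersection number with one of them. So $K_S$ is ample by the Nakai--Moishezon criterion.
\end{proof}

\begin{Lemma}\label{action}
The group scheme $\alpha_q^r$ acts faithfully on $S$ for some $r\geq K_S^2/(4q^6)$.
\end{Lemma}

\begin{proof}
Let $f_1,\dots,f_r$ be a basis of $H^0(C,\OO_C(a\infty))$. For a point $(\epsilon_i)$ of $\alpha_q^r$, put $f=\sum\epsilon_if_i$. Then, $f^q=0$, so the substitution $\xi\mapsto\xi+f\eta$ preserves the first equation of $S$. Over $C_2$, it becomes $\xi'\mapsto\xi'+\tau^af\eta'$. This is regular and preserves the second equation. We obtain an action of $\alpha_q^r$ on $S$, which is faithful because the $f_i$ are linearly independent.

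The monomials $x^iy^j$ with $i+j\leq a/M$ lie in $H^0(C,\OO_C(a\infty))$. They are linearly independent, since $a/M<M$. Hence,
$$
r\geq\frac{1}{2}\Bigl(\frac{a}{M}\Bigr)^2=\frac{(M-3)^2}{2q^2(q-1)^2}.
$$
On the other hand, $K_S^2\leq 2q^2(M-3)^2$ by Lemma \ref{canonical}.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

We begin with Theorems (C) and (B), from which the other statements follow.

\begin{proof}[Proof of Theorem (C)]
Let $H\subseteq G_X^0$ be as in Proposition \ref{index}. By Proposition \ref{height} and Theorem \ref{flagbound},
$$
|G_X^0|\leq\bigl(2^{3c_nd}\bigr)^{n(n+1)/2}\cdot 2^{c_nd}=2^{b_nd}.
$$
This is Claim (i). The kernel of $\SL(V)(k)\to\PGL(V)(k)$ has order prime to $p$, so a $p$-subgroup of $G_X(k)$ is the image of a $p$-subgroup of $\SL(V)(k)$. In characteristic $p$, such a group fixes a flag. Hence, Claim (ii) follows from Theorem \ref{flagbound}.
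\end{proof}

\begin{proof}[Proof of Theorem (B)]
Take the surfaces of Example \ref{surface} with $l\to\infty$, and apply Lemma \ref{canonical} and Lemma \ref{action}.
\end{proof}

\begin{proof}[Proof of Theorem (D)]
Let $Y\subseteq\PP^N$ be the image of $X$ under $|mK_X|$. Its homogeneous coordinate ring is a subring of $\bigoplus_iH^0(X,imK_X)$, so $\deg Y\leq m^n\vol(K_X)$. The group of birational automorphisms of $X$ is finite by \cite{MDLM}. Thus, $Y$ satisfies the assumptions of Theorem (C), and $\Aut_X^0$ is infinitesimal.

The natural action of $\Aut_X^0$ on the pluricanonical ring yields a homomorphism $\Aut_X^0\to G_Y^0$. Its kernel acts trivially on a dense open subset of $X$ that maps isomorphically to an open subset of $Y$. So the kernel is trivial, and the bound follows from Theorem (C) (i).

For optimality, let $S$ be as in Theorem (B) and let $C'$ be a curve of genus $2$. Put $X=S\times(C')^{n-2}$. The divisor $5K_X$ is very ample, since the same holds on each factor (for $S$, see \cite{Ekedahl,CFHR}). The volume $K_X^n$ is a fixed multiple of $K_S^2$, and $\Aut_S^0\subseteq\Aut_X^0$.
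\end{proof}

\begin{proof}[Proof of Theorem (A)]
Let $Y$ be the canonical model of $X$, so that $Y=X$ if $X$ is canonically polarized. By Ekedahl's theorem \cite{Ekedahl} (see also \cite{CFHR}), the system $|5K_Y|$ embeds $Y$ as a surface of degree $d=25K_X^2$. As in the previous proof, $Y$ satisfies the assumptions of Theorem (C), and the action on $H^0(X,5K_X)$ embeds $\Aut_X^0$ into $G_Y^0$. Hence,
$$
\log_2|\Aut_X^0|\leq 25\,b_2K_X^2=112000\,K_X^2.
$$

The group $\Aut_X(k)$ is equal to $G_Y(k)$ and to the automorphism group of the minimal resolution of $Y$. Let $t$ be the order of one of its Sylow $p$-subgroups. By Theorem (C) (ii), we have $\log_2t\leq 25\,c_2K_X^2=11200\,K_X^2$. Szab\'o's theorem \cite{Szabo}, in the form recalled in \cite[Section 1]{Zhong}, states that
$$
|\Aut_X(k)|<t^9\,(25K_X^2)^{160}.
$$
Since $25K_X^2\leq 2^{5K_X^2}$, we conclude that
$$
\log_2|\Aut_X|\leq(112000+9\cdot 11200+800)\,K_X^2\leq 214000\,K_X^2.\qedhere
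$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
The upper bound is Theorem (A). By Lemma \ref{canonical}, passing from $l$ to $l+1$ multiplies $K_S^2$ by less than $5$. So, for large $v$, one of these surfaces satisfies $v/5\leq K_S^2\leq v$. For this surface, Lemma \ref{action} gives $\log_2|\Aut_S|\geq r\log_2q\geq v/(10q^6)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vectorfields}]
The tangent space of $\Aut_X^0$ is $H^0(X,T_X)$. Therefore, $p^{h^0(X,T_X)}\leq|\Aut_X^0|$ by Lemma \ref{facts} (i), and we apply Theorem (A).
\end{proof}

\end{document}
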